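\documentclass[a4paper,11pt]{article}
\usepackage[mathscr]{eucal}
\usepackage{amssymb, amsfonts, amsmath, amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sol}{\mathscr S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\textbf{Standing Waves of the Complex Gross--Pitaevskii Equation with Pumping and Damping of Arbitrary Strength}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract:} We study standing waves of the trapped Gross--Pitaevskii equation with linear pumping and cubic damping, a model for exciton-polariton condensates. Hajaiej, Ibrahim and Masmoudi constructed one such wave when the non-conservative terms are small and the damping dominates the pump. We remove both restrictions, and obtain infinitely many waves, for every nontrivial bounded pump $\sigma\ge0$ that is radial, belongs to some $L^p$ with $p<\infty$, or decays at a logarithmic rate. The perturbative solutions belong to a connected family that reaches all values of the parameters. For an arbitrary bounded pump we remove the restriction on the damping.

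\section{Introduction}

Exciton-polaritons are light bosonic quasiparticles that form in semiconductor microcavities. Their small mass lets them condense at much higher temperatures than atoms do. However, they escape from the cavity within picoseconds, so the condensate survives only if it is fed continuously. A steady condensate therefore results from a balance between gain and loss, and there is no reason for it to minimize an energy. In the model of Keeling and Berloff \cite{KB}, the wave function solves
\begin{equation}\label{GP}\tag{${\rm GPPD}_\eps$}
i\partial_t\psi=(-\Delta+|x|^2+|\psi|^2)\psi+i\eps(\sigma(x)-\alpha|\psi|^2)\psi,\qquad x\in\R^2,
\end{equation}
where $\eps,\alpha>0$. The unscaled model is the case $\eps=1$. Throughout the paper, the pump $\sigma\in L^\infty(\R^2)$ is non-negative and is not zero almost everywhere.

Radial stationary states were computed numerically in \cite{SKMW}. Hajaiej, Ibrahim and Masmoudi \cite[Theorem 1.1]{HIM} proved that, for continuous $\sigma$, a stationary state exists if $\alpha$ is large and $\eps$ is small. They asked whether their branch extends to all $\eps$ \cite[Remark 1.1]{HIM}. We know of no later progress, and the recent paper \cite{CCLR} still reports only a perturbative existence result. For the related complex Ginzburg--Landau equation, standing waves have been obtained by perturbation \cite{CDW,CDP}, and unbounded branches by equivariant degree \cite{GGK,Gh}. Unboundedness of a branch is not enough for our purpose. Since \eqref{GP} has no diffusion, its frequencies obey no a priori bound, and a branch could escape to infinite frequency while $\eps$ stays bounded. Excluding this is the main task of this paper.

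Let us fix the notation. We write $\|\cdot\|_p$ for the $L^p(\R^2)$ norm and $(\cdot,\cdot)_2$ for the $L^2$ scalar product. The energy space $\Sigma=\{u\in H^1(\R^2;\mathbb C):xu\in L^2\}$ embeds compactly in $L^p$ for $2\le p<\infty$. The operator $H_0=-\Delta+|x|^2$ has spectrum $2\mathbb N=\{2,4,\dots\}$, spectral projections $P_E$, and normalized ground state $\varphi_1$. On radial functions its eigenvalues are $2,6,10,\dots$, and they are simple.

The standing wave $\psi=e^{-i\mu t}Q(x)$, $\mu\in\R$, solves \eqref{GP} exactly when
\begin{equation}\label{SP}\tag{$\mu$-${\rm SP}_\eps$}
\mu Q=(H_0+|Q|^2)Q+i\eps(\sigma-\alpha|Q|^2)Q,\qquad Q\in\Sigma\setminus\{0\}.
\end{equation}
Every solution is a zero of the functional
$$
\mathcal K(Q)=\int_{\R^2}(\sigma-\alpha|Q|^2)|Q|^2\,dx .
$$
We consider two classes of pumps.
\begin{itemize}
\item[(H1)] The measure of $\{\sigma>t\}$ is at most $\exp(o(t^{-2/5}))$ as $t\to0^+$.
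\item[(H2)] $\sigma$ is radial.
\end{itemize}
Condition (H1) holds if $\sigma\in L^p$ for some $p<\infty$, and also if $\sigma(x)=o((\log|x|)^{-5/2})$ at infinity. Condition (H2) requires no decay and includes constant pumps. Our main result is the following.

\begin{theorem}\label{main}
Assume {\rm(H1)} or {\rm(H2)}. For every $\eps>0$ and every $\alpha>0$, problem \eqref{SP} has a sequence of solutions $(Q_n,\mu_n)$ with $2<\mu_n\to\infty$. Under {\rm(H1)} they can be chosen with $\mu_n-2n\to0$. Under {\rm(H2)} they can be chosen radial.
\end{theorem}

The next theorem needs neither hypothesis. It extends the existence statement of \cite{HIM} to every $\alpha>0$.

\begin{theorem}\label{small}
For every $\alpha_0>0$ there is $\eps_0>0$ such that \eqref{SP} has a solution with $\mu>2$ whenever $\alpha\ge\alpha_0$ and $0<\eps\le\eps_0$.
\end{theorem}

To describe the branches, put $g=1/\alpha$ and $q=\sqrt\alpha\,Q$. The problem becomes
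\begin{equation}\label{q}
\mu q=H_0q+(g-i\eps)|q|^2q+i\eps\sigma q,\qquad \int|q|^4=\int\sigma|q|^2,\qquad q\in\Sigma\setminus\{0\}.
\end{equation}
We allow $(g,\eps)\in[0,\infty)^2$. The integral condition is automatic for $\eps>0$, and we keep it at $\eps=0$. Let $\Sol$ be the set of solutions $(g,\eps,q)$, with $q$ taken modulo constant phases.

\begin{theorem}\label{branch}
{\rm(i)} Assume {\rm(H1)} or {\rm(H2)}. The connected component of $\Sol$ that contains the linear ground state $(g=\eps=0,\ \mu=2)$ contains a solution for every $(g,\eps)\in[0,\infty)^2$.

{\rm(ii)} There is an absolute constant $C_0$ with the following property. Let $\sigma\in L^2$ be radial and fix $\alpha\ge C_0\|\sigma\|_2$. Then at $\eps=0$ there is exactly one positive radial solution $Q_0$ of \eqref{SP} with $\mathcal K(Q_0)=0$. It lies on a connected set of solutions, with this same $\alpha$, on which $\eps$ takes every value in $[0,\infty)$.
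\end{theorem}

\begin{remark}
Near the linear ground state, $\Sol$ is a graph over $(g,\eps)$ by the implicit function theorem, and the branch of \cite{HIM} starts on this graph. Thus {\rm(ii)} answers the question of \cite{HIM} for radial $L^2$ pumps, such as a Heaviside pump spot. Part {\rm(i)} answers it under {\rm(H1)} or {\rm(H2)} if $\alpha$ may vary along the branch.
\end{remark}

\begin{remark}
We do not know whether Theorem \ref{main} holds for every bounded pump. For a non-radial pump that violates {\rm(H1)}, we prove only Theorem \ref{small}. We make no claim about stability.
\end{remark}

In Section 2 we rewrite \eqref{q} as a fixed point problem on a complex projective space, where every eigenspace of $H_0$ has positive index. In Section 3 we deduce the three theorems from a compactness property of $\Sol$. Section 4 proves this property under (H1), by showing that the high spectral gaps of $H_0$ survive the nonlinearity. Section 5 proves it under (H2), using a winding number in place of the number of nodes. The Appendix contains the linear estimate used in Section 4.

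\section{Preliminaries}

We use two bounds of Koch and Tataru \cite[Theorem 3 with $p=2$, and Corollary 3.2]{KT}. If $H_0\varphi=E\varphi$ and $\|\varphi\|_2=1$, then
\begin{equation}\label{KT}
\|\varphi\|_4\lesssim E^{-1/12},\qquad
\int_{||x|^2-E|\le k^2}|\varphi|^2\,dx\lesssim kE^{-1/2}\quad\text{for }k\ge E^{1/6}.
\end{equation}

\begin{lemma}\label{L4}
For $\mu\ge2$ and $u\in\Sigma$, we have $\|u\|_4^2\lesssim\mu^{-1/7}\|(1+|H_0-\mu|)^{1/2}u\|_2^2$.
\end{lemma}
\begin{proof}
For the part of $u$ with energies $E\le2\mu$, use \eqref{KT}, the Cauchy--Schwarz inequality and $\sum_{E\le2\mu}E^{-1/6}(1+|E-\mu|)^{-1}\lesssim\mu^{-1/7}$. The remaining part $v$ satisfies $\|v\|_4^2\lesssim\|v\|_2\|\nabla v\|_2\lesssim\mu^{-1/2}\||H_0-\mu|^{1/2}v\|_2^2$.
\end{proof}

\begin{lemma}\label{apriori}
Let $q$ solve \eqref{q}, and set $M=\|q\|_2^2$ and $D=\|q\|_4^4$. Then
$$
(H_0q,q)_2+gD=\mu M,\qquad D\le8\pi\|\sigma\|_\infty^2\,\mu .
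$$
In particular $\mu\ge2$, with strict inequality if $g>0$.
\end{lemma}
\begin{proof}
Pairing the equation with $q$ gives the identity. Hence at least half of the mass lies in $\{|x|^2\le2\mu\}$, and $M^2\le8\pi\mu D$ by Cauchy--Schwarz. Combine this with $D\le\|\sigma\|_\infty M$.
\end{proof}

Let $\PP$ be the space of complex lines $[v]$ in $\Sigma$. \emph{Whenever we use {\rm(H2)}, we restrict $\Sigma$, $\PP$, $\Sol$ and $H_0$ to radial functions.} For $\lambda=(g,\eps)$ and $v\ne0$, define
$$
t(v)=\frac{\int\sigma|v|^2}{\int|v|^4},\qquad W_\lambda(v)=(g-i\eps)t(v)|v|^2+i\eps\sigma,
$$
$$
\mu_\lambda(v)=\frac{\|\nabla v\|_2^2+\|xv\|_2^2+g\int\sigma|v|^2}{\|v\|_2^2}.
$$
Both $W_\lambda$ and $\mu_\lambda$ depend only on $[v]$, and
\begin{equation}\label{pair}
\big((\mu_\lambda(v)-W_\lambda(v))v,v\big)_2=\|\nabla v\|_2^2+\|xv\|_2^2>0.
\end{equation}
We may therefore define $\Phi_\lambda:\PP\to\PP$ by
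$$
\Phi_\lambda[v]=\big[H_0^{-1}(\mu_\lambda(v)-W_\lambda(v))v\big].
$$
This map is continuous in $(\lambda,[v])$. Since $H_0^{-1}:L^2\to\Sigma$ is compact, it sends a neighborhood of each point $(\lambda,[v])$ into a compact set.

For a compact convex set $\Gamma\subset[0,\infty)^2$, let $\Sol_\Gamma$ be the part of $\Sol$ lying over $\Gamma$.

\begin{lemma}\label{proper}
The formula $q=\sqrt{t(v)}\,v$ identifies the fixed points of $\Phi_\lambda$ with the solutions of \eqref{q} modulo phase, and $\mu=\mu_\lambda(v)$. For every $\Lambda$, the set $\Sol_\Gamma\cap\{\mu\le\Lambda\}$ is compact.
\end{lemma}
\begin{proof}
At a fixed point, $(\mu_\lambda-W_\lambda)v=zH_0v$ for some $z\in\mathbb C$, and \eqref{pair} gives $z=1$. If $t(v)=0$, then $\sigma v=0$. In that case $v$ is an eigenfunction of $H_0$ vanishing on a set of positive measure, which contradicts its analyticity. So $t(v)>0$, and $q$ solves \eqref{q}. Conversely, a solution has $t(q)=1$ and gives a fixed point.

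Consider a sequence of fixed points with $\lambda\in\Gamma$, $\mu\le\Lambda$ and $\|v\|_2=1$. It is bounded in $\Sigma$. Along a subsequence, $\lambda$ and $\mu$ converge, and $v$ converges in $L^2\cap L^6$ to a nonzero limit. Then $v=H_0^{-1}(\mu-W_\lambda(v))v$ converges in $\Sigma$.
\end{proof}

We call a compact and relatively open subset $B$ of $\Sol_\Gamma$ a \emph{block}, and write $B_\lambda\subset\PP$ for its fiber over $\lambda$. The space $\PP$ is a metrizable Hilbert manifold, hence an absolute neighborhood retract. So the fixed point index $\ind(B_\lambda)\in\mathbb Z$ of $\Phi_\lambda$ on a small neighborhood of $B_\lambda$ is defined \cite[\S12]{GD}. The index is additive and vanishes on the empty set. It is invariant under compact homotopies with no fixed points on the boundary of the neighborhood, and in a chart it equals the Leray--Schauder index.

At $\lambda=0$ we have $\Phi_0[v]=[H_0^{-1}v]$. The components of its fixed point set are the projective spaces $\PP_E$ of the eigenspaces of $H_0$. The following is a form of the continuation principle of Leray--Schauder and Rabinowitz \cite{Ra}.

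\begin{proposition}\label{index}
{\rm(i)} If $B$ is a block of $\Sol_\Gamma$, then $\ind(B_\lambda)$ is independent of $\lambda\in\Gamma$.

{\rm(ii)} We have $\ind(\PP_E)=\dim\ker(H_0-E)$.

{\rm(iii)} Let $\lambda_0\in\Gamma$ be such that every nonempty block of $\Sol_{\{\lambda_0\}}$ has positive index, as is the case for $\lambda_0=0$. If a component of $\Sol_\Gamma$ has a point over $\lambda_0$ and lies in a block, then it projects onto $\Gamma$.
\end{proposition}
\begin{proof}
(i) The compact set $B$ is at positive distance from the closed set $\Sol_\Gamma\setminus B$. Fix $\lambda_1$ and a small neighborhood $U$ of $B_{\lambda_1}$. For $\lambda$ near $\lambda_1$, the fixed points of $\Phi_\lambda$ in $\overline U$ are exactly the points of $B_\lambda$, and they lie in $U$. By homotopy invariance the index is locally constant.

(ii) Let $A$ be self-adjoint, with distinct eigenvalues in $(0,1)$ on $\ker(H_0-E)$, and zero on the orthogonal complement. Use the homotopy $[v]\mapsto[(H_0+sA)^{-1}v]$, $0\le s\le1$. Its fixed points lie in $\PP_E$ or are orthogonal to it. At $s=1$ exactly $\dim\ker(H_0-E)$ of them lie in $\PP_E$. At each of these, the derivative is compact and complex linear, and $1$ is not an eigenvalue. Its real eigenvalues have even real multiplicity, so the index is $+1$.

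(iii) Suppose the component misses the fiber over $\lambda_1$. In a compact metric space, a component is the intersection of the open and closed sets containing it. Hence our component lies in a block $B$ with $B_{\lambda_1}=\emptyset$. Since $\ind(B_{\lambda_0})>0$, this contradicts (i).
\end{proof}

\section{Ground State Solutions and Their Continuation}

We begin with the solutions that are close to conservative ground states.

\begin{proof}[Proof of Theorem \ref{small}]
Let $G=1/\alpha_0$ and $\Gamma_0=[0,G]\times\{0\}$. On $\Sol_{\Gamma_0}$, the number $\mu$ is an eigenvalue of the self-adjoint operator $H_0+g|q|^2$. The first two eigenvalues $\ell_1<\ell_2$ of this operator depend continuously on $(g,q)$, by the min-max principle. So
$$
B^+=\{\mu=\ell_1\}=\{\mu<\ell_2\}
$$
is open and closed in $\Sol_{\Gamma_0}$. It consists of the solutions that are positive up to a phase. On $B^+$, Lemma \ref{apriori} gives
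$$
\mu\le2+g\|q\|_4^2\|\varphi_1\|_4^2\le2+CG\sqrt\mu .
$$
Thus $\mu$ is bounded and $B^+$ is a block. Its fiber over $0$ is the point $[\varphi_1]$, of index one.

Choose $\delta>0$ so small that the closed $\delta$-neighborhood of $B^+$ contains no other point of $\Sol_{\Gamma_0}$, and that $\mu$ is bounded on it. By Lemma \ref{proper}, if $\eps_0$ is small then no solution over $[0,G]\times[0,\eps_0]$ is at distance exactly $\delta$ from $B^+$. The solutions at distance less than $\delta$ therefore form a block of index one over this rectangle. All its fibers are nonempty by Proposition \ref{index}.
\end{proof}

The global results rest on the next proposition, which is proved in Sections 4 and 5.

\begin{proposition}\label{key}
Assume {\rm(H1)} or {\rm(H2)}, and let $\Gamma=[0,T]^2$. For every $\Lambda$, the set $\Sol_\Gamma\cap\{\mu\le\Lambda\}$ lies in a block. Under {\rm(H1)}, moreover, $\dist(\mu,2\mathbb N)\to0$ as $\mu\to\infty$ in $\Sol_\Gamma$.
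\end{proposition}

\begin{proof}[Proof of Theorems \ref{main} and \ref{branch}{\rm(i)}]
By Propositions \ref{index} and \ref{key}, the component of $\{0\}\times\PP_E$ in $\Sol_{[0,T]^2}$ projects onto $[0,T]^2$, for every $E$ and $T$. The case $E=2$ gives Theorem \ref{branch}(i).

Now take $T\ge\max(\eps,1/\alpha)$. Given $\Lambda\ge2$, choose a block $B\supset\{\mu\le\Lambda\}$ and an eigenvalue $E>\max_B\mu$. The component of $\{0\}\times\PP_E$ is disjoint from $B$, so it provides a solution over $(1/\alpha,\eps)$ with $\mu>\Lambda$. Under (H1), the set $\{|\mu-2n|<1\}$ is a block of index $n$ for all large $n$. It contains a solution over $(1/\alpha,\eps)$, and $\mu_n-2n\to0$ by Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{branch}{\rm(ii)}]
We first classify the radial solutions with $\eps=0$ and $g\|\sigma\|_2\le1/C_0$. They satisfy $(H_0-\mu)v=-gN(v)$, where $N(v)=t(v)|v|^2v$. We have $\|N(v)\|_{4/3}\le\|\sigma\|_2\|v\|_4$. Moreover, $N:L^4\to L^{4/3}$ has Lipschitz constant at most $C\|\sigma\|_2$ on $\{\frac12\le\|v\|_4\le\frac32\}$.

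Choose a radial eigenvalue $E$ with $|\mu-E|\le2$, and an eigenfunction $\varphi$ with $\|\varphi\|_4=1$. For complex $z$ with $|z-E|\le2$, let $R_z=(H_0-z)^{-1}(1-P_E)$. By Lemma \ref{L4} and duality, $P_E$, $R_z$ and $\partial_zR_z$ are bounded from $L^{4/3}$ to $L^4$ by an absolute constant. For large $C_0$ this gives $\|(1-P_E)v\|_4\le\frac13\|v\|_4$. We may thus normalize $v=\varphi+w$ with $P_Ew=0$ and $\|w\|_4\le\frac12$. Then
$$
w=-gR_\mu N(\varphi+w),\qquad(\mu-E)\varphi=gP_EN(\varphi+w).
$$
For large $C_0$, this is a fixed point equation for a contraction in $(w,\mu)$, uniformly in $E$. It has at most one solution, and $|\mu-E|<1$.

Consequently the sets $\{|\mu-E|<1\}$ partition $\Sol_{[0,1/\alpha]\times\{0\}}$ into blocks of index one, each with exactly one point over each $g$. These blocks are continuous curves. The curve with $E=2$ lies in the open and closed set $B^+$, and the others do not meet it. This gives the existence and uniqueness of $Q_0$. It also shows that every nonempty block over $\lambda_0=(1/\alpha,0)$ has positive index. By Propositions \ref{key} and \ref{index}(iii), the component of $Q_0$ over $\{1/\alpha\}\times[0,T]$ projects onto this segment. Take the union over $T$.
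\end{proof}

\section{Decaying Pumps}

For a slowly decaying pump, the nonlinear term is too large to be treated by Lemma \ref{L4} alone. We first show that in a spectral gap the mass is controlled by the dissipation. The tool is the following linear estimate, proved in the Appendix.

\begin{proposition}\label{hermite}
Let $E\in2\mathbb N$, $q\in{\rm Dom}(H_0)$ and $h\in L^2\cap L^4$. If $f=(H_0-E)q+h$ belongs to $L^{4/3}$, then
$$
\|P_Ef\|_2^2\lesssim(\log E)^{3/2}\,\|f\|_{4/3}\big(\|q\|_4+\|h\|_4\big).
$$
\end{proposition}

\begin{proof}[Proof of Proposition \ref{key} under {\rm(H1)}]
It suffices to prove the last assertion, since $\{\mu<2n+1\}$ is then a block for all large $n$. Suppose that a sequence in $\Sol_\Gamma$ satisfies $\mu\to\infty$ and $\dist(\mu,2\mathbb N)\ge\delta>0$. Constants below may depend on $\delta$, $T$ and $\sigma$, and $M,D$ are as in Lemma \ref{apriori}.

Apply Proposition \ref{hermite} with $f=-(g-i\eps)|q|^2q$ and $h=(E-\mu+i\eps\sigma)q$. Since $\|f\|_{4/3}\lesssim D^{3/4}$, we obtain
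$$
\|P_Ef\|_2^2\lesssim(\log\mu)^{3/2}|E-\mu|\,D\qquad\text{for }E\le2\mu .
$$
We also have $(E-\mu)P_Eq=P_Ef-i\eps P_E(\sigma q)$ and $\|\sigma q\|_2^2\le\|\sigma\|_\infty D$. Because $(H_0q,q)_2\le\mu M$, the energies $E\le2\mu$ carry at least half of the mass. Summing over them gives
\begin{equation}\label{MD}
M\le C_1(\log\mu)^{5/2}D .
\end{equation}

Let $\eta=(2C_1)^{-1}(\log\mu)^{-5/2}$ and $\sigma_\eta=\sigma\mathbf 1_{\{\sigma>\eta\}}$. By (H1), $\|\sigma_\eta\|_2\le\mu^{o(1)}$. From \eqref{MD},
$$
D=\int\sigma|q|^2\le\eta M+\|\sigma_\eta\|_2D^{1/2}\le\tfrac12D+\|\sigma_\eta\|_2D^{1/2},
$$
so $D\le\mu^{o(1)}$. The equation can therefore be written $(H_0-\mu)q=-(W_1+W_2)q$, where
$$
W_1=(g-i\eps)|q|^2+i\eps\sigma_\eta,\qquad\|W_1\|_2\le\mu^{o(1)},\qquad\|W_2\|_\infty\le T\eta .
$$
Pair it with $\tilde q={\rm sgn}(H_0-\mu)q$, and put $Z=\||H_0-\mu|^{1/2}q\|_2^2\ge\delta M$. Lemma \ref{L4} yields
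$$
Z\le\|W_1\|_2\|q\|_4\|\tilde q\|_4+T\eta M\lesssim(\mu^{-1/7+o(1)}+\eta)Z .
$$
Since $Z>0$, this is impossible for large $\mu$.
\end{proof}

\section{Radial Pumps}

Without decay we do not look for gaps. Instead we split a radial solution into an outgoing and an incoming wave, and show by averaging that neither vanishes. Their relative phase is a complex version of the Pr\"ufer angle, and it separates $\Sol_\Gamma$. In this section $\mu$ is large, and constants depend only on $T$ and $\|\sigma\|_\infty$ unless indicated otherwise.

For $0\le r\le\sqrt\mu$, set
$$
k(r)=\max\{\sqrt{\mu-r^2},\mu^{1/6}\},\qquad\xi(r)=\int_0^rk,\qquad\Xi=\xi(\sqrt\mu)=\frac{\pi\mu}4+O(1).
$$
An oscillating pump can reflect one wave into the other. This effect is measured by
$$
\Omega(\mu)=\sup_{0\le r_1<r_2\le\sqrt\mu}\Big|\int_{r_1}^{r_2}\sigma(r)e^{2i\xi(r)}\frac{dr}{k(r)}\Big| .
$$

\begin{lemma}\label{window}
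For all large $\Lambda$, the interval $[\Lambda,2\Lambda]$ contains a closed interval of length $\log^2\Lambda$ on which $\Omega(\mu)\le(\log\mu)^{-2}$.
\end{lemma}
\begin{proof}
Let $\mu=\Lambda+y$ with $0\le y\le\log^{15}\Lambda$. The region $r^2\ge\Lambda-\Lambda^{3/4}$ contributes $O(\Lambda^{-1/8})$ to $\Omega(\mu)$. Elsewhere, write $r=\sqrt\Lambda\sin\theta$. Taylor's formula gives $k_\mu=k_\Lambda(1+O(\Lambda^{-1/2}))$ and $2\xi_\mu=2\xi_\Lambda+y\theta+O(\Lambda^{-1/2})$. Hence
$$
\Omega(\Lambda+y)\le2F(y)+O(\Lambda^{-1/8}),\qquad F(y)=\sup_{0\le\theta_1\le\pi/2}\Big|\int_0^{\theta_1}h(\theta)e^{iy\theta}d\theta\Big|,
$$
where $h=\sigma e^{2i\xi_\Lambda}$ is bounded and independent of $y$.

Let $\eta=(\log\Lambda)^{-3}$. Restricting $\theta_1$ to a grid of $O(1/\eta)$ points changes $F$ by at most $\eta/4$. By Plancherel's theorem and Chebyshev's inequality, $\{F>\eta/2\}$ has measure $O(\eta^{-3})$. Since $F$ is uniformly Lipschitz, $\{F>\eta\}$ meets only $O(\eta^{-4})=O(\log^{12}\Lambda)$ of the intervals $[n,n+1]$. So $F\le\eta$ on a subinterval of $[0,\log^{15}\Lambda]$ of length $\log^2\Lambda$.
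\end{proof}

Let $q$ be a radial solution over $\Gamma$. It is $C^1$, with $q'(0)=0$. Put $c=g-i\eps$ and
$$
a_\pm=\frac12\sqrt{\frac{rk}\mu}\Big(q\mp\frac{iq'}k\Big),\qquad w=a_++a_-,\qquad|a|^2=|a_+|^2+|a_-|^2 .
$$
We regard these as functions of $\xi$, and denote $d/d\xi$ by a dot. Equation \eqref{q} becomes
\begin{equation}\label{sys}
\dot a_\pm=\pm ia_\pm+\gamma a_\mp\mp\tfrac i2Uw,\qquad U=c\beta|w|^2+i\eps s+\vartheta,
\end{equation}
where
$$
\beta=\frac\mu{rk^3},\qquad\gamma=\frac12\frac d{d\xi}\log(rk),\qquad s=\frac\sigma{k^2},\qquad\vartheta=1-\frac{\mu-r^2}{k^2}.
$$
By uniqueness for this system, $|a|>0$ on $(0,\Xi]$. With $d=\min\{\xi,1+\Xi-\xi\}$ we have $rk^3\approx\mu d$, and therefore
$$
\beta\approx d^{-1},\qquad|\gamma|\lesssim d^{-1},\qquad0\le s\lesssim\mu^{-1/3},\qquad\int_0^\Xi s\,d\xi\lesssim1,\qquad 0\le\vartheta\le1 .
$$
For $\xi\le\Xi-1$ we have $\vartheta=0$, $\gamma=\beta(\frac12-r^2/\mu)$ and $|\dot\beta|+|\dot\gamma|\lesssim d^{-2}$. Finally, the flux $j=|a_+|^2-|a_-|^2=\mu^{-1}r\im(\bar qq')$ satisfies
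\begin{equation}\label{flux}
\frac{dj}{d\xi}=\eps(s-\beta|w|^2)|w|^2,\qquad j(0)=0 .
\end{equation}

\begin{proposition}\label{angle}
Let $\mu$ be large and $\Omega(\mu)\le(\log\mu)^{-2}$. Then $|a_+|\approx|a_-|$ on $(0,\Xi]$. The continuous argument $\Theta$ of $a_+/a_-$, with $\Theta(0)=0$, satisfies
$$
\Theta(\Xi)=\frac{\pi\mu}2+O(\log\mu),\qquad\Theta(\Xi)\notin\pi\mathbb Z .
$$
\end{proposition}
\begin{proof}
\emph{Step 1: integral bounds.} By Lemma \ref{apriori},
$$
\int_0^\Xi\beta|w|^4d\xi=\mu^{-1}\int_0^{\sqrt\mu}|q|^4r\,dr\lesssim1 .
$$
Thus $\|U\|_{L^2(I)}+\|\gamma\|_{L^\infty(I)}\lesssim1$ on each unit interval $I\subset[1,\Xi]$. The function $u=a_+-a_-$ satisfies
$$
\dot w=iu+\gamma w,\qquad\dot u+\gamma u=i(1-U)w .
$$
By the second equation, $u\exp\int\gamma$ is constant on $I$ up to an error $O(\|w\|_{L^2(I)})$. Testing the first equation against a positive bump function gives the same bound for the constant. It follows that $\sup_I|a|\lesssim\|w\|_{L^2(I)}$. With $\nu=s+(1+|a|^2)/d$, we conclude that
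\begin{equation}\label{int}
\sup_{[1,\Xi]}\frac{|a|^4}d+\int_1^\Xi\frac{|a|^4}d\,d\xi\lesssim1,\qquad\int_1^\Xi\nu\,d\xi\lesssim\log\mu .
\end{equation}

\emph{Step 2: the two ends.} Let $K\ge2$ be a constant to be chosen, and let $A=\sup_{[K,\Xi-K]}|a|$. We claim that
\begin{equation}\label{caps}
-C_KA^2|a|^2\le\pm j\le C_K\mu^{-1/3}|a|^2,
\end{equation}
with the sign $+$ on $(0,K]$ and the sign $-$ on $[\Xi-K,\Xi]$.

The function $v(y)=\mu^{-1/2}q(\mu^{-1/2}y)$ is bounded in $L^4$, and solves $\Delta v=(O(1)+c|v|^2)v$ on $\{|y|\le3K\}$. Interior $W^{2,4/3}$ estimates give $|v|\le C_K$ on $\{|y|\le2K\}$. On this ball the radial profile satisfies $v'(y)=y^{-1}\int_0^yV(t)v(t)\,t\,dt$ with $|V|\le C_K$. Gronwall's inequality yields
\begin{equation}\label{origin}
|v|+|v'|\approx_K|v(0)|,\qquad|v''|\le C_K|v(0)| .
\end{equation}
Hence $|a(\xi)|^2\approx_K\xi|a(K)|^2$ on $(0,K]$. Integrating \eqref{flux} proves \eqref{caps} there.

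For $R\ge\sqrt\mu$, multiplication of the equation by $\bar q$ gives
\begin{equation}\label{ext}
-R\re(\bar qq')(R)=\int_R^\infty\big(|q'|^2+(r^2-\mu)|q|^2+g|q|^4\big)r\,dr>0 .
\end{equation}
So $|q|$ decreases on $[\sqrt\mu,\infty)$, and there $|q|^2\lesssim\mu^{1/3}|a(\Xi)|^2$. At $R=\sqrt\mu$ the left side of \eqref{ext} is at most $\mu|a(\Xi)|^2$. Splitting the integral at $r^2=\mu+\mu^{1/3}$, we find
$$
\int_{\sqrt\mu}^\infty|q|^2r\,dr\lesssim\mu^{2/3}|a(\Xi)|^2,\qquad\text{hence}\qquad\int_{\sqrt\mu}^\infty|q|^4r\,dr\lesssim\mu|a(\Xi)|^4 .
$$
Now $-j(\Xi)=\eps\mu^{-1}\int_{\sqrt\mu}^\infty(\sigma-|q|^2)|q|^2r\,dr$. Also, $|a|\approx_K|a(\Xi-K)|$ on $[\Xi-K,\Xi]$ by Gronwall's inequality. Integrating \eqref{flux} backward from $\Xi$ completes the proof of \eqref{caps}. In particular, for large $\mu$,
\begin{equation}\label{reflect}
|a_+(K)|\le2|a_-(K)|,\qquad|a_-(\Xi-K)|\le2|a_+(\Xi-K)| .
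\end{equation}

\emph{Step 3: averaging.} In this step the constants are independent of $K$. On $[K,\Xi-K]$, put $b_\pm=e^{\mp i\xi}a_\pm$. Expanding the cubic term in \eqref{sys} gives
\begin{equation}\label{b}
\dot b_\pm=\pm G_\pm b_\pm\pm\frac\eps2se^{\mp2i\xi}b_\mp+\sum_{m\in\{-4,-2,2,4\}}e^{im\xi}F_{\pm,m},
\end{equation}
where $G_\pm=\frac12\big(\eps s-ic\beta(|b_\pm|^2+2|b_\mp|^2)\big)$. Each $F_{\pm,m}$ is a linear combination of $\gamma b_\mp$ and of $\beta$ times cubic monomials in $b_+,b_-$ and their conjugates. We have $|G_\pm|\lesssim\nu$ and $|\dot b_\pm|\lesssim\nu|a|$, so
$$
|F_{\pm,m}|\lesssim A\frac{1+|a|^2}d,\qquad|\dot F_{\pm,m}|\lesssim A\nu\frac{1+|a|^2}d .
$$
The sign of the damping gives $\re G_\pm\le\eps s/2$. Therefore $|\exp\int_{\xi_1}^{\xi_2}G_\pm|\lesssim1$ whenever $\xi_1\le\xi_2$.

Apply Duhamel's formula to \eqref{b}, forward for $b_+$ and backward for $b_-$. In the terms containing $F_{\pm,m}$, integrate $e^{im\xi}$ by parts. By \eqref{int} and $d\ge K$, these terms contribute at most
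$$
CA\Big(\sup\frac{1+|a|^2}d+\int_K^{\Xi-K}\nu\,\frac{1+|a|^2}d\,d\xi\Big)\lesssim AK^{-1/2}.
$$
In the remaining term, integrate $se^{\mp2i\xi}$ by parts. Its primitive is bounded by $\Omega(\mu)$, and the other factor has supremum and total variation $O(A\log\mu)$. So this term contributes $O(A/\log\mu)$. For large $\mu$ and $K\le\xi_1\le\xi_2\le\Xi-K$, we obtain
$$
|a_+(\xi_2)|\lesssim|a_+(\xi_1)|+AK^{-1/2},\qquad|a_-(\xi_1)|\lesssim|a_-(\xi_2)|+AK^{-1/2}.
$$
Together with \eqref{reflect}, these inequalities run around a closed loop, outward along $a_+$ and back along $a_-$. At most five of them lead from any point of the loop to any other. Hence
$$
A\le C|a_\pm(\xi)|+CAK^{-1/2}\qquad\text{on }[K,\Xi-K].
$$

\emph{Step 4: conclusion.} Fix $K$ so that $CK^{-1/2}\le\frac12$. Then $|a_\pm|\approx A$ on $[K,\Xi-K]$, and \eqref{int} gives $A^4\log\mu\lesssim1$. For large $\mu$, \eqref{caps} now shows that $|j|\le\frac12|a|^2$ on both end intervals. Thus $|a_+|\approx|a_-|$ on all of $(0,\Xi]$.

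By \eqref{origin}, $\Theta(1)=O(1)$. By \eqref{sys}, $\dot\Theta=2+O(\nu)$ on $[1,\Xi]$. So $\Theta(\Xi)=2\Xi+O(\log\mu)$. Finally, $\im(a_+\bar a_-)=-\frac r{2\mu}\re(\bar qq')$ is positive at $\xi=\Xi$, by \eqref{ext}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} under {\rm(H2)}]
We may assume that $\Lambda$ is large. Let $[\mu_1,\mu_2]$ be the interval given by Lemma \ref{window}. By elliptic regularity, solutions that converge in $\Sigma$ also converge in $C^1_{\rm loc}$. So $\Theta(\Xi)$ is continuous on $\Sol_\Gamma\cap\{\mu_1\le\mu\le\mu_2\}$.

Let $n$ be an integer nearest to $(\mu_1+\mu_2)/4$. By Proposition \ref{angle}, $\Theta(\Xi)$ never equals $n\pi$. Since $\mu_2-\mu_1=\log^2\Lambda$, it is less than $n\pi$ when $\mu=\mu_1$, and greater than $n\pi$ when $\mu=\mu_2$. Therefore
$$
\{\mu\le\mu_1\}\cup\{\mu_1\le\mu\le\mu_2,\ \Theta(\Xi)<n\pi\}
$$
is open and closed in $\Sol_\Gamma$. By Lemma \ref{proper} it is a block, and it contains $\{\mu\le\Lambda\}$.
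\end{proof}

\section{Appendix: Proof of Proposition \ref{hermite}}

We combine the layer decomposition of \cite{KT} with the $L^4$ oscillatory integral estimate of Carleson--Sj\"olin \cite{CS} and H\"ormander \cite{Ho}. Lee and Ryu \cite{LR} used such estimates for local Hermite Bochner--Riesz means, and showed that the Euclidean bounds fail globally. We therefore use a different time scale in each layer. We first recall the $L^4$ estimate, with its classical proof, because we need it uniformly in the phase.

\begin{lemma}\label{CSH}
Let $\phi$ (real) and $a$ range over bounded subsets of $C^\infty$ on $\{|Y|\le2,\ \frac15\le|X-Y|\le21\}\subset\R^2\times\R^2$, with $a$ supported in $\{|Y|\le1,\ \frac14\le|X-Y|\le20\}$. Suppose that $\phi$ is sufficiently close in $C^3$ to $\sqrt b\,|X-Y|$ for some $b\in[\frac14,2]$. Then, for $N>0$, the operator with kernel $N^{1/2}e^{iN\phi}a$ has norm $O(\log^{1/4}(2+N))$ on $L^4$ and on $L^{4/3}$.
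\end{lemma}
\begin{proof}
After a finite partition of unity and a rotation, we may assume that $a$ has small support, on which $X-Y$ is nearly parallel to the first axis. By Minkowski's inequality we may freeze $Y_1$. Write $y=Y_2$. The vectors $\nabla_X\partial_y\phi$ and $\nabla_X\partial_y^2\phi$ stay close to two fixed independent vectors.

Expand the fourth power of the $L^4$ norm of $\int e^{iN\phi}af\,dy$. The phase in the $X$ integral is
$$
\phi(X,y_1)+\phi(X,y_2)-\phi(X,y_3)-\phi(X,y_4)=uA_1(X)+vA_2(X).
$$
Here $u=y_1+y_2-y_3-y_4$ and $v=(y_3-y_1)(y_4-y_1)$, while $A_1$ and $A_2$ are averages of $\partial_y\phi$ and $\partial_y^2\phi$. Integration by parts bounds the $X$ integral by $C(1+N|u|+N|v|)^{-3}$. The integral of this bound in $y_2,y_3,y_4$ is $O(N^{-2}\log(2+N))$. The $L^4$ estimate follows from $\prod|f(y_i)|\le\frac14\sum|f(y_i)|^4$ and symmetry. The same argument for the adjoint gives the $L^{4/3}$ estimate.
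\end{proof}

\begin{proof}[Proof of Proposition \ref{hermite}]
Let $H_0\varphi=E\varphi$ with $\|\varphi\|_2=1$. We must estimate $(f,\varphi)_2$.

\emph{Step 1: layers.} Put $p(x)=E-|x|^2$ and $k_j=2^jE^{1/6}$. Let $J\lesssim\log E$ be the first index with $k_J^2\ge E$. Choose a real $\zeta\in C_c^\infty(-2,2)$ equal to one on $[-1,1]$, and define
$$
\chi_0=\zeta(p/k_0^2),\qquad\chi_j=\zeta(p/k_j^2)-\zeta(p/k_{j-1}^2)\quad(1\le j\le J),\qquad\chi_\infty=1-\zeta(p/k_J^2).
$$
The supports $L_j$ of the $\chi_j$, $0\le j\le J$, have bounded overlap and lie in $\{|x|^2\le9E\}$. On $L_j$ we have $|p|\le2k_j^2$, and also $|p|\ge k_j^2/4$ if $j\ge1$.

The function $\chi_\infty$ is supported in $\{|x|^2\ge2E\}$. There the standard Agmon estimate gives $|\varphi|+|\nabla\varphi|\lesssim e^{-c_0|x|^2}$, uniformly in $E$. Hence $|(f,\chi_\infty\varphi)_2|\lesssim\|f\|_{4/3}$, and also
$$
|(f,\chi_\infty\varphi)_2|=|(q,[H_0,\chi_\infty]\varphi)_2+(h,\chi_\infty\varphi)_2|\lesssim\|q\|_4+\|h\|_4 .
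$$
The product of these two bounds is the required estimate for this piece.

\emph{Step 2: a short time average.} Fix $j\le J$ and a small absolute constant $\kappa>0$. Set
$$
k=k_j,\qquad\tau=\kappa kE^{-1/2}\le2\kappa,\qquad\ell=k\tau,\qquad N=k^2\tau\in[\kappa,8\kappa E].
$$
Choose a real $\rho\in C_c^\infty(1,2)$ with integral one, and let
$$
\mathcal T=\int\rho(s)e^{-i\tau s(H_0-E)}ds,\qquad\omega=1+|p|/k^2 .
$$
We claim that
\begin{equation}\label{claim}
\|\omega\mathcal T\chi_j\|_{L^r\to L^r}+\tau\|\omega\mathcal T\chi_j(H_0-E)\|_{L^r\to L^r}\lesssim(\log E)^{1/4},\qquad r\in\{4/3,4\}.
\end{equation}

By Mehler's formula, $e^{-it(H_0-E)}$ has kernel $(2\pi i\sin2t)^{-1}e^{iS}$, where
$$
S=\tfrac14|x-y|^2\cot t-\tfrac14|x+y|^2\tan t+Et .
$$
Use a smooth partition of unity in $y$, subordinate to boundedly overlapping balls of radius $\ell$ with centers $x_0\in L_j$. For one such ball, write $x=x_0+\ell X$, $y=x_0+\ell Y$, $Z=(X+Y)/2$, $t=\tau s$ and $b=p(x_0)/k^2$. Then $S=N\Psi$, with
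$$
\Psi=\frac{|X-Y|^2}4\tau\cot\tau s+\Big(b-\frac{2\tau}kx_0\cdot Z-\tau^2|Z|^2\Big)\frac{\tan\tau s}\tau-\kappa^2\,\frac{\tan\tau s-\tau s}{\tau^3}.
$$
Since $\tau|x_0|/k\le3\kappa$, this can be written
\begin{equation}\label{phase}
\Psi=\frac{|X-Y|^2}{4s}+bs+\kappa\mathcal R,
\end{equation}
where $\mathcal R$ is a quadratic polynomial in $(X,Y)$ whose coefficients are uniformly bounded in $C^\infty([\frac1{20},30])$ as functions of $s$.

With respect to $dY$, the localized kernels of both $\mathcal T\chi_j$ and $\tau\mathcal T\chi_j(H_0-E)$ have the form
\begin{equation}\label{kernel}
N\int e^{iN\Psi}m(s,X,Y)\,ds .
\end{equation}
Here $m$ is supported in $\{1<s<2,\ |Y|\le1\}$, and $m$ and its derivatives are $O(\langle X\rangle)$, where $\langle X\rangle=1+|X|$. For the second operator, this follows by applying $H_0-E$ to the kernel in the variable $y$. When no derivative falls on $\chi_j$, the effect is to replace $\rho$ by $-i\rho'$. The other terms produce the factors $\nabla_Y\chi_j\cdot\nabla_Y\Psi$ and $N^{-1}\Delta_Y\chi_j$, because $\ell^2=\tau N$. Note also that $\omega\lesssim\langle X\rangle^2$.

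By \eqref{phase}, we have $|\partial_s\Psi|\gtrsim\langle X\rangle^2$ for $s\in[1,2]$ in each of the following cases:
\begin{itemize}
\item $|X-Y|\ge10$;
\item $b\le-\frac14$;
\item $b\ge\frac14$ and $|X-Y|\le\frac12$.
\end{itemize}
In these cases, integration by parts bounds \eqref{kernel} by $C\langle X\rangle^{-10}$. The same bound is immediate when $j=0$ and $|X-Y|\le10$, since then $N=\kappa$. After multiplication by $\omega$ and summation over the balls, these parts have kernel $O(\ell^{-2}\langle(x-y)/\ell\rangle^{-8})$. They are therefore bounded on every $L^r$.

There remains the case $\frac14\le b\le2$, with a smooth cutoff to $\frac14\le|X-Y|\le20$. For small $\kappa$, the phase has exactly one critical point in $[\frac1{20},30]$, close to $|X-Y|/(2\sqrt b)$, and it is uniformly nondegenerate. By stationary phase, \eqref{kernel} equals $N^{1/2}e^{iN\phi}a$, where $a$ is bounded in $C^\infty$ and $\phi=\sqrt b\,|X-Y|+O(\kappa)$ in $C^\infty$. Lemma \ref{CSH} applies. The outputs are supported in the balls of radius $21\ell$ about the points $x_0$. These balls have bounded overlap, and $\omega\lesssim1$ on them. This proves \eqref{claim}.

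\emph{Step 3: summation.} By \eqref{KT},
$$
\|\varphi/\omega\|_2^2\lesssim\sum_{n\ge0}2^{-4n}\,2^nkE^{-1/2}\lesssim\tau .
$$
Since $\mathcal T^*\varphi=\varphi$, H\"older's inequality gives
$$
|(\chi_jf,\varphi)_2|^2\lesssim\tau\|\omega\mathcal T\chi_jf\|_2^2\le\tau\|\omega\mathcal T\chi_jf\|_{4/3}\|\omega\mathcal T\chi_jf\|_4 .
$$
In the last factor, substitute $f=(H_0-E)q+h$. The kernels in \eqref{claim} vanish for $y\notin L_j$, so
$$
|(\chi_jf,\varphi)_2|^2\lesssim(\log E)^{1/2}\|f\|_{L^{4/3}(L_j)}\big(\|q\|_{L^4(L_j)}+\|h\|_{L^4(L_j)}\big).
$$
By the Cauchy--Schwarz and H\"older inequalities in $j$, and the bounded overlap of the $L_j$,
$$
\Big|\sum_{j=0}^J(\chi_jf,\varphi)_2\Big|^2\lesssim(J+1)(\log E)^{1/2}\|f\|_{4/3}\big(\|q\|_4+\|h\|_4\big).
$$
Taking the supremum over $\varphi$ finishes the proof.
\end{proof}

\end{document}
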